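\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\fE}{{\mathfrak E}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\dvol}{{\rm dvol}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\fl}{{\rm fl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}

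\title{Bubbling and the Energy Identity for the Mixed Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compactness and removability of singularities are proved for the mixed equation with an arbitrary closed symplectic target, tame almost complex structure and closed Lagrangian correspondence, and all of the energy lost in a limit is identified. The new bubbles on the matching line are smooth holomorphic discs in the product of the space of connections with the target. The rest of the curvature concentrates at finitely many points, in integer multiples of $8\pi^2$. In the setting of Daemi, Fukaya and Lipyanskiy, the least energy that can be lost on the matching line is exactly $4\pi^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The compactness theorems of Gromov and Uhlenbeck account for the energy that disappears in a limit. For holomorphic curves it is carried by spheres and discs. For anti-self-dual (ASD) connections it is carried by finitely many points with integer multiplicities. The {\it mixed equation} of Lipyanskiy \cite{Li} couples these two equations along a line. Its analysis was developed by Daemi, Fukaya and Lipyanskiy \cite{DFL1}, who used it to prove the Atiyah--Floer conjecture for admissible bundles \cite{DFL2}.

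Their regularity and Fredholm theorems allow any target. Their compactness theorem \cite[Theorem 3]{DFL1} is restricted to one target, one complex structure and one matching condition. It bounds the lost energy from below by an unspecified constant, and it does not describe what bubbles off on the matching line. In this paper we remove these restrictions, construct the bubbles and prove the energy identity.

\subsection*{Mixed equation}

Let $\Sigma$ be a closed Riemann surface whose components have positive genus, and let $F$ be the $\SO(3)$-bundle which is non-trivial on each component. The space $\cA$ of connections on $F$ has the symplectic form $\Omega(a,b)=-\int_\Sigma\tr(a\wedge b)$ and the complex structure $*$. Flat connections modulo determinant one gauge transformations form a closed K\"ahler manifold $(\cM,\omega_\fl,J_*)$. We write $\cM^-$ for $(\cM,-\omega_\fl,-J_*)$. A {\it quintuple} $(X,V,S,M,\mathbb L)$ consists of the following.
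\begin{itemize}
\item An oriented Riemannian 4-manifold $X$ with boundary $\gamma\times\Sigma$, where $\gamma$ is $S^1$ or $\R$. It has a collar $(-1,0]\times\gamma\times\Sigma$ with metric $ds^2+d\theta^2+g_\Sigma$.
\item An $\SO(3)$-bundle $V$ on $X$ which is the pull-back of $F$ on the collar.
\item A Riemann surface $S$ with boundary $\eta_1\cup\dots\cup\eta_l\cup-\gamma$ and a conformal collar $[0,1)\times\gamma$.
\item A closed symplectic manifold $(M,\omega)$ with a smooth family $\{J_z\}_{z\in S}$ of tame almost complex structures, taken from a $C^\infty$-compact set.
\item A collection $\mathbb L$ of closed Lagrangian submanifolds $L_j\subset M$ and $\breve\cL\subset\cM^-\times M$.
\end{itemize}
The pairs $(\alpha,x)$ with $\alpha$ flat and $([\alpha],x)\in\breve\cL$ form a canonical Lagrangian correspondence $\cL$ in the sense of \cite{DFL1}. A solution of the mixed equation is an ASD connection $A$ on $V$ and a $J$-holomorphic map $u:S\to M$ such that $u(\eta_j)\subset L_j$ and
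\[
(A|_{\{p\}\times\Sigma},u(p))\in\cL\qquad\text{for all }p\in\gamma.
\]
Its energy is $\fE(A,u)=\int_X|F_A|^2+\fE(u)$, where $\fE(u)=2\int u^*\omega$. For compatible $J$ this is the energy used in \cite{DFL1}. The compactness theorem of \cite{DFL1} treats the case that $M=\cM$, $J=J_*$ and $\breve\cL$ is the diagonal.

\subsection*{Compactness}

Let $\bbH_\pm=\{\pm s\geq0\}$ be the half planes in the coordinate $s+\bi\theta$, and let $\overline\bbH_\pm=\bbH_\pm\cup\{\infty\}$ be the corresponding closed discs.

\begin{definition*}
A {\it mixed disc} at $p\in\gamma$ is a pair $(\beta,u)$. Here $\beta:\overline\bbH_-\to\cA$ is smooth on $\overline\bbH_-\times\Sigma$ and satisfies $\partial_\theta\beta=*\partial_s\beta$, the map $u:\overline\bbH_+\to M$ is $J_p$-holomorphic, and $(\beta,u)$ maps the common boundary circle to $\cL$. We define a measure on $\Sigma$ with smooth density, and the energy of the mixed disc, by
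\[
\nu_\beta=\Big(\int_{\bbH_-}\big(|\partial_s\beta|^2+|\partial_\theta\beta|^2\big)\,ds\,d\theta\Big)\dvol_\Sigma,\qquad \fE(\beta,u)=\nu_\beta(\Sigma)+\fE(u).
\]
\end{definition*}

\begin{introthm}\label{main}
Suppose $\{(A_i,u_i)\}$ is a sequence of smooth solutions with bounded energy for an arbitrary quintuple. After passing to a subsequence, there are finite sets $\sigma_-\subset{\rm int}(X)$, $\sigma_\partial\subset\gamma$, $\sigma_+\subset S\setminus\gamma$ and a smooth solution $(A_0,u_0)$ with the following properties. The bundle of $A_0$ agrees with $V$ over $X^\circ=X\setminus(\sigma_-\cup\sigma_\partial\times\Sigma)$.
\begin{itemize}
\item[(i)] The maps $u_i$ converge to $u_0$ in $C^\infty_\loc$ on $S\setminus(\sigma_+\cup\sigma_\partial)$. After gauge transformations, the connections $A_i$ converge to $A_0$ in $C^\infty_\loc$ on $X^\circ$.
\item[(ii)] There are finitely many non-constant mixed discs $(\beta_{p,k},u_{p,k})$ at the points $p\in\sigma_\partial$, a finite set $Y\subset X\setminus X^\circ$ and positive integers $n_y$ such that, as measures on $X$,
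\[
|F_{A_i}|^2\,\dvol\;\longrightarrow\;|F_{A_0}|^2\,\dvol+\sum_{p,k}\delta_p\otimes\nu_{\beta_{p,k}}+8\pi^2\sum_{y\in Y}n_y\delta_y .
\]
\item[(iii)] The energy lost by $u_i$ at $p\in\sigma_\partial$ is $\sum_k\fE(u_{p,k})$ plus the energy of finitely many holomorphic spheres in $M$. At a point of $\sigma_+$ it is the energy of finitely many holomorphic spheres and discs with boundary on the $L_j$.
\item[(iv)] Each mixed disc is a limit of $(A_i,u_i)$ under rescaling of the variables $s,\theta$ alone, in the sense of Proposition \ref{limit}.
\end{itemize}
In particular, if $X$ and $S$ are compact, then
\[
\lim\fE(A_i,u_i)=\fE(A_0,u_0)+\sum\fE(\text{mixed discs})+\sum\fE(\text{spheres and discs in }M)+8\pi^2\sum n_y.
\]
\end{introthm}

Parts (ii) and (iv) are new even in the setting of \cite{DFL1}. One ingredient of the proof is the following extension of \cite[Theorem 4]{DFL1}. Let $D(r)$ be the open disc of radius $r$ about $0\in\C$ and $D_\pm(r)=D(r)\cap\bbH_\pm$.

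\begin{introthm}\label{removal}
Let $M$, $J$ and $\cL$ be arbitrary as above, with $J$ defined on all of $D_+(r)$. Suppose $A$ on $(D_-(r)\setminus\{0\})\times\Sigma$ and $u$ on $D_+(r)\setminus\{0\}$ form a smooth solution of finite energy. Then, after a gauge transformation, $(A,u)$ extends to a smooth solution on $D_-(r)\times\Sigma$ and $D_+(r)$.
\end{introthm}

\subsection*{The optimal constant}

By Theorem \ref{main}, each singular point loses at least the energy of one bubble. The next theorem computes the energy of the new bubbles and shows that this bound cannot be improved on their account.

\begin{introthm}\label{sharp}
\begin{itemize}
\item[(i)] The energy of a mixed disc is $\fE(\hat u)+4\pi^2n$, where $n\geq0$ is an integer and $\hat u$ is a holomorphic disc in $\cM^-\times M$ with boundary on $\breve\cL$.
\item[(ii)] For every non-constant mixed disc $(\beta,u)$ there is a sequence of solutions with $X=D^2\times\Sigma$ and $S=D^2$, all of energy $\fE(\beta,u)$, which loses all of its energy at one point of $\gamma$.
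\item[(iii)] Suppose $M=\cM$ and $\breve\cL$ is the diagonal. The energy lost at any singular point not on the curves $\eta_j$ is a positive multiple of $4\pi^2$. There is a sequence that loses exactly $4\pi^2$ at a point $p\in\gamma$, and for which this energy has a smooth density on $\{p\}\times\Sigma$.
\end{itemize}
\end{introthm}

\subsection*{Earlier work}

The closest relative of the mixed equation is the ASD equation with Lagrangian boundary conditions, which corresponds to taking $M$ to be a point. Wehrheim \cite{We2} proved energy quantization and removability of singularities for handlebody Lagrangians on the trivial bundle. She suggested that the boundary bubbles should be holomorphic discs in the space of connections, without a convergence statement. Mrowka and Wehrheim \cite{MW} extended her results to more general Lagrangians and recorded the description of the bubbles as an open problem. Theorem \ref{main} solves this problem for the non-trivial $\SO(3)$-bundle. Recently Wuebben \cite{Wu} proved a compactness theorem for a collapsing limit of the mixed equation. He controls the loss through topological energy and the index, without classifying bubbles. Topological arguments of this kind also give the divisibility in Theorem \ref{sharp}(iii); the point there is that the bound is attained.

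The proofs in \cite{We2,MW,Li,DFL1} rest on a mean value inequality for the energy density. We start instead from the holomorphic bundle defined by $A$ on the collar. Its slices give a holomorphic map $v$ to $\cM$, and $(v,u)$ is an ordinary holomorphic curve with boundary on $\breve\cL$. Donaldson's functional compares the energies of $A$ and $v$ exactly, as in Nevanlinna's first main theorem. The projection to $\cM$ is familiar from adiabatic limits \cite{DS,Fu,Du}, and a similar description of vortices by maps to a quotient appears in \cite{VW}. The identities for Hermitian metrics that we use are due to Donaldson \cite{Do85,Do92}; see also \cite{Si}. The boundary term in Proposition \ref{small}(iii) is handled as in \cite{We2,MW,DFL1}. Lemma \ref{CS} is modelled on Wehrheim's isoperimetric inequality, with the roles of the two surfaces exchanged.

We do not treat the trivial bundle, where $\cM$ is singular. Also, as in the Uhlenbeck compactification, only the positions and multiplicities of the points of $Y$ are recorded.

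\subsection*{Outline and conventions}

Section \ref{sec:comp} compares the energies of $A$ and $v$. Section \ref{sec:small} contains the small energy estimates and the proof of Theorem \ref{removal}. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{sec:bubble} and \ref{sec:sharp}. Two lemmas on the Laplacian are collected in Appendix \ref{app}.

We use the norm $|\xi|^2=-\tr\xi^2$ on $\mathfrak{su}(2)$, so an instanton of charge one has energy $8\pi^2$. The Laplacian is $\Delta=\sum\partial_j^2$, opposite in sign to that of \cite{DFL1}. Gauge transformations have determinant one. The {\it matching line} is $\{s=0\}$, and $B_t(x)$ is a geodesic disc in $\Sigma$. The constant $C$ may change from line to line.

\section{Stable slices and the Donaldson functional}\label{sec:comp}

\subsection{Projection to flat connections}

Fix a Hermitian bundle $E$ of rank two, of degree one on each component of $\Sigma$, with $\mathfrak{su}(E)=F$. Fix also a connection on $\det E$. A connection on $F$ then defines a holomorphic structure on $E$. We call the connection {\it stable} if this structure is stable on each component.

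For $U\subset\bbH_-$, write a connection on $U\times\Sigma$ and its curvature as
\[
A=\beta+\phi\,ds+\psi\,d\theta,\qquad F_A=f\,\dvol_\Sigma+ds\wedge b_s+d\theta\wedge b_\theta+f'\,ds\wedge d\theta .
\]
The connections $\beta(z)$ are the {\it slices} of $A$. The Bianchi identity reads
\begin{equation}\label{bianchi}
\nabla_sf=*d_\beta b_s,\qquad\nabla_\theta f=*d_\beta b_\theta,\qquad\nabla_sb_\theta-\nabla_\theta b_s=-d_\beta f'.
\end{equation}
The connection is {\it integrable}, that is $F_A$ has type $(1,1)$, if $b_\theta=*b_s$. It is ASD if moreover $\Lambda F_A=f+f'=0$. For integrable $A$ define $e_A$ by
\[
e_A\,ds\wedge d\theta=\int_\Sigma\tr(F_A\wedge F_A),\qquad\text{so that}\qquad e_A=2\|b_s\|^2_{L^2(\Sigma)}-2\langle f,f'\rangle_{L^2(\Sigma)}.
\]
If $A$ is ASD, then $e_A=\int_\Sigma|F_A|^2$.

For a section $\xi$ of the adjoint bundle, let $e^{\bi\xi}\cdot A$ be the unitary connection with $\bar\partial$-operator $e^{-\bi\xi}\bar\partial_Ae^{\bi\xi}$. We use the same notation on a Riemann surface. If $A$ is integrable, then so is $A^\tau=e^{\bi\tau\xi}\cdot A$, and $\partial_\tau A^\tau=d^c_{A^\tau}\xi$ with $d^c=\bi(\bar\partial-\partial)$. Hence $\partial_\tau\Lambda F_{A^\tau}=-\nabla_{A^\tau}^*\nabla_{A^\tau}\xi$. Pairing with $\xi$ and integrating in $\tau$ gives
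\begin{equation}\label{sub0}
\tfrac12\Delta|\xi|^2=\int_0^1|\nabla_{A^\tau}\xi|^2d\tau+\langle\Lambda F_{A^1}-\Lambda F_{A^0},\xi\rangle .
\end{equation}
By Kato's inequality, we have in the weak sense
\begin{equation}\label{sub}
\Delta|\xi|\geq-|\Lambda F_{A^0}|-|\Lambda F_{A^1}|.
\end{equation}
Since $F_{A^\tau}$ has type $(1,1)$, the Bianchi identity gives $\partial_\tau\tr(F_{A^\tau}\wedge F_{A^\tau})=2dd^c\tr(\xi F_{A^\tau})$. Integrating over $\Sigma$, we obtain
\begin{equation}\label{trans}
\partial_\tau e_{A^\tau}=-2\Delta\langle\xi,f^\tau\rangle_{L^2(\Sigma)}.
\end{equation}

The Narasimhan--Seshadri theorem \cite{NS,Do83} says that $\beta\in\cA$ is stable if and only if $\beta=e^{\bi\xi}\cdot\alpha$ with $\alpha$ flat, and then $\alpha$ and $\xi$ are unique. Flat connections on $F$ are irreducible, so $d_\alpha^*d_\alpha$ is invertible. By the implicit function theorem, stability is an open condition and $(\alpha,\xi)$ depends smoothly on $\beta$. With $\alpha^\tau=e^{\bi\tau\xi}\cdot\alpha$, Donaldson's functional is
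\[
m(\beta)=-2\int_0^1\langle\xi,*F_{\alpha^\tau}\rangle_{L^2}\,d\tau=2\int_0^1(1-\tau)\|d_{\alpha^\tau}\xi\|_{L^2}^2\,d\tau\geq0.
\]

\begin{lemma}\label{proper}
For every stable $\beta$ we have $\|\xi\|_{L^2(\Sigma)}\leq C(1+m(\beta))$.
\end{lemma}
\begin{proof}
We have $\bar\partial_{\alpha^\tau}\xi=e^{-\bi\tau\xi}(\bar\partial_\alpha\xi)e^{\bi\tau\xi}$ and $|d_{\alpha^\tau}\xi|^2=2|\bar\partial_{\alpha^\tau}\xi|^2$. Therefore $|d_{\alpha^\tau}\xi|^2\geq e^{-C\tau|\xi|}|d_\alpha\xi|^2$, and so $\int_\Sigma|d_\alpha\xi|^2/(1+|\xi|)\leq Cm$. The Sobolev inequality $\|\xi\|_{L^2}\leq C\|d_\alpha\xi\|_{L^1}$ holds uniformly in $\alpha$, because $\alpha$ is irreducible and $\cM$ is compact. Cauchy--Schwarz now gives $\|\xi\|_{L^2}^2\leq Cm(1+\|\xi\|_{L^2})$.
\end{proof}

Suppose $A$ is integrable with stable slices. Applying the above to each slice, we write
\[
A=e^{\bi\xi}\cdot A^\flat,\qquad v(z)=[\alpha(z)]\in\cM,\qquad m(z)=m(\beta(z)),
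\]
where $A^\flat$ is integrable and has flat slices $\alpha(z)$. By \eqref{bianchi} and integrability, the components $b^\flat_s$ and $b^\flat_\theta$ of $F_{A^\flat}$ are harmonic. They represent $\partial_sv$ and $\partial_\theta v$, so $v$ is holomorphic and $e_{A^\flat}=|dv|^2$. Harmonicity also determines the $ds$ and $d\theta$ components of $A^\flat$ from its slices. Thus $A^\flat$ is isomorphic to $v^*\mathbb A$, where $\mathbb A$ is the universal connection on the universal $\SO(3)$-bundle over $\cM\times\Sigma$. In particular, $|\Lambda F_{A^\flat}|\leq C|dv|^2$. Integrating \eqref{trans} in $\tau$ gives
\begin{equation}\label{BC}
e_A=|dv|^2+\Delta m.
\end{equation}

\subsection{Comparison of energies}

Call $(m,\mu,\rho)$ an {\it admissible triple} on an open subset of $\C$ if $m\geq0$ is locally integrable, $\mu$ and $\rho$ are positive Radon measures, all three vanish on $\{s>0\}$, and $\Delta m=\mu-\rho$. The properties of such triples that we need are in Lemma \ref{potential}.

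\begin{prop}\label{FMT}
Suppose $U\subset\bbH_-$ is connected, relatively open and meets the matching line. Let $A$ be an integrable connection on $U\times\Sigma$ with $e_A\geq0$, whose slices over the matching line are flat. Then the points $z$ with unstable slice form a closed discrete subset of $U$, and $v$ extends holomorphically across them. There are positive integers $n_z$ at these points such that $m$, extended by zero to $s>0$, forms an admissible triple with
\[
\mu_A=e_A\,ds\,d\theta,\qquad\rho_A=|dv|^2\,ds\,d\theta+4\pi^2\sum_zn_z\delta_z .
\]
\end{prop}

\begin{proof}
Slices near the matching line are stable. On that line $\xi=0$, so $m$ vanishes to second order, and \eqref{BC} holds across the line for the extension by zero.

In the interior, a slice is unstable on a component of $\Sigma$ exactly when it receives a non-zero map from a line bundle of degree one. By Grauert's semicontinuity theorem this is an analytic condition on $U\times{\rm Pic}^1$. By Remmert's proper mapping theorem its projection to $U$ is analytic. Hence the unstable set is closed and discrete.

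Let $z_0$ be an unstable point and $D$ a small disc about it. By \eqref{BC} and Lemma \ref{potential}(i), the map $v$ has finite energy near $z_0$. So it extends holomorphically, and $\Delta m=e_A-|dv|^2-c\delta_{z_0}$ on $D$ for some $c\geq0$.

Choose a function $\chi$ on $D$ which is $0$ near $z_0$ and $1$ near $\partial D$. The connection $A'=e^{\bi\chi\xi}\cdot A^\flat$ equals $A$ near $\partial D\times\Sigma$, and it extends across $z_0$ as $v^*\mathbb A$. Applying \eqref{BC} to $A'$ gives
\[
\int_De_A-\int_De_{A'}=\int_De_A-\int_D|dv|^2-\int_{\partial D}\partial_rm=c .
\]
The left side is $-2\pi^2p_1$ of an $\SO(3)$-bundle on $S^2\times\Sigma$. This manifold is spin, so $p_1\equiv w_2^2\equiv0$ modulo $2$. Thus $c\in4\pi^2\Z$.

Suppose $c=0$. Then $m$ is bounded near $z_0$. By Lemma \ref{proper} and \eqref{sub} on the slices, $\xi(z)$ is bounded in $C^0(\Sigma)$ as $z\to z_0$. Take $z_j\to z_0$, and represent $v(z_j)$ by flat connections $\alpha_j$ that converge smoothly. There are isomorphisms $(E,\bar\partial_{\alpha_j})\to(E,\bar\partial_{\beta(z_j)})$ which, with their inverses, are uniformly bounded. By ellipticity a subsequence converges to an isomorphism. So $\beta(z_0)$ is stable, which is a contradiction.
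\end{proof}

The statement is local and conformally invariant. If $U$ is replaced by a closed disc with flat slices over its whole boundary, Stokes' theorem therefore gives
\begin{equation}\label{total}
\mu_A(U)=\rho_A(U).
\end{equation}

\section{Small energy and removability of singularities}\label{sec:small}

For a solution $(A,u)$ near a point of $\gamma$, define
\[
\hat u(s,\theta)=(v(-s,\theta),u(s,\theta))\in\cM^-\times M,\qquad s\geq0.
\]
This map is holomorphic for the tame structure $(-J_*)\oplus J$, and it sends the matching line to $\breve\cL$. Its energy density is the sum of those of $v$ and $u$.

We use the following facts about holomorphic curves in a closed symplectic manifold with tame almost complex structure and closed Lagrangian boundary condition \cite{MS,IS,FZ}. Domain dependent structures are covered by passing to the graph.
\begin{itemize}
\item[(G1)] A curve of small energy on a disc or half disc of small radius $r$ has $k$-th derivatives bounded by $C_kr^{-k}$ on the concentric one of radius $r/2$.
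\item[(G2)] A curve of finite energy extends smoothly across an interior or boundary puncture.
\item[(G3)] A sequence of bounded energy has a subsequence converging in $C^\infty_\loc$ off a finite set. The energy lost at a point of this set is the total energy of finitely many spheres and discs. These are limits, off finite sets, of pairwise inequivalent rescalings. For a disc the rescaling is centered on the boundary. For a sphere its radius is negligible compared with the distance to the boundary.
\end{itemize}
We also use Uhlenbeck's interior estimate (see \cite[Sections 2.3 and 4.4]{DK}). If $A$ is ASD and has small energy on a ball $B$ of small radius $d$, then at the center
\begin{equation}\label{uhl}
|F_A|^2+d^2|\nabla_AF_A|^2\leq Cd^{-4}\int_B|F_A|^2 .
\end{equation}

\subsection{Small energy estimates}

\begin{prop}\label{small}
There are $\epsilon_0,r_0>0$ with the following property. Suppose $r\leq r_0$ and $(A,u)$ is a solution on $D_-(r)\times\Sigma$ and $D_+(r)$ with energy at most $\epsilon_0$.
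\begin{itemize}
\item[(i)] All slices over $D_-(r/2)$ are stable, and $|\nabla^k\hat u|\leq C_kr^{-k}$ on $D_+(r/4)$ for $k\geq1$.
\item[(ii)] After a gauge transformation, $A$ is bounded in every $C^k(D_-(r')\times\Sigma)$. The radius $r'>0$ and the bounds may depend on $r$ but not on the solution.
\item[(iii)] $\int_{D_-(r/8)\times\Sigma}|\nabla_AF_A|^2\leq Cr^{-2}$.
\end{itemize}
\end{prop}

\begin{proof}
Proposition \ref{FMT} and Lemma \ref{potential}(iii) give
\[
\rho_A(D_-(r/2))+r^{-2}\int_{D_-(r/2)}m\leq C\epsilon_0 .
\]
An unstable point would contribute at least $4\pi^2$. So (i) follows from (G1) if $\epsilon_0$ is small.

In the proof of (ii), constants may depend on $r$. By (i), the connection $A^\flat\cong v^*\mathbb A$ is bounded in every $C^k$ near $\{0\}\times\Sigma$ in a suitable gauge. The function $|\xi|$ vanishes over the matching line. By \eqref{sub}, its extension by zero satisfies $\Delta|\xi|\geq-C$ on $D(r/4)\times\Sigma$. It is bounded in $L^1$ by Lemma \ref{proper}, and hence it is bounded on $D(r/8)\times\Sigma$. Let $h$ solve $\Delta h=-C$ on $D_-(r/8)$, with $h=0$ on the matching line and $h$ a large constant on the arc. The maximum principle gives $|\xi|\leq h$, so $|\xi|\leq K|s|$ over $D_-(r/16)$. Now Lemma \ref{dirichlet} proves (ii).

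For (iii), we first show that on the matching line in $D_-(r/4)$
\begin{equation}\label{normal}
|\partial_se_A|\leq C(e_A^{3/2}+r^{-3}).
\end{equation}
There $f=f'=0$, so \eqref{bianchi} gives $d_\alpha b_\theta=0$ and $\partial_se_A=4\Omega(b_\theta,\nabla_\theta b_\theta)$. The restrictions of $A$ and $A^\flat$ to $\{s=0\}\times\Sigma$ have the same slices, so they differ by a form $\zeta\,d\theta$. With $a=b_\theta^\flat$, we have
\[
b_\theta=a-d_\alpha\zeta,\qquad\nabla_\theta b_\theta=\nabla^\flat_\theta a+[\zeta,a]-d_\alpha\nabla_\theta\zeta-[b_\theta,\zeta].
\]
As $a$ is harmonic, $\|a\|_{C^0}+\|\zeta\|_{L^2_1}\leq Ce_A^{1/2}$. By (i), $\|\nabla^\flat_\theta a\|_{L^2}\leq Cr^{-2}$. The term $d_\alpha\nabla_\theta\zeta$ pairs to zero with $b_\theta$. All remaining terms are cubic, and those containing $a$ are at most $Ce_A^{3/2}$. The only other one is a multiple of $\int_\Sigma\tr(\zeta\,d_\alpha\zeta\wedge d_\alpha\zeta)$. Extend $\zeta$ from one end of $[0,1]\times\Sigma$ to a section $\tilde\zeta$ that vanishes on the other end and has $\|\tilde\zeta\|_{L^2_{3/2}}\leq C\|\zeta\|_{L^2_1}$. By Stokes' theorem and $L^2_{1/2}\subset L^3$, that integral is at most $C\|d_\alpha\tilde\zeta\|^3_{L^3}\leq Ce_A^{3/2}$. This proves \eqref{normal}.

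Let $\chi(z)$ be a cutoff supported in $D_-(r/4)$, equal to $1$ on $D_-(r/8)$, with $|\nabla\chi|\leq C/r$. Put $I=\int\chi^2|\nabla_AF_A|^2$ and $y=e_A^{1/2}$. Multiply the Bochner inequality $\frac12\Delta|F_A|^2\geq|\nabla_AF_A|^2-C|F_A|^2-C|F_A|^3$ by $\chi^2$ and integrate. Using \eqref{normal}, we get
\[
I\leq Cr^{-2}+C\int\chi^2|F_A|^3+C\int_{s=0}\chi^2y^3\,d\theta .
\]
The first integral is at most $\|F_A\|_{L^2}\|\chi F_A\|_{L^4}^2\leq C\epsilon_0^{1/2}(I+r^{-2})$. For the second, put $G=\|\chi\nabla y\|_{L^2}+\|y\nabla\chi\|_{L^2}$, so that $G^2\leq C(I+r^{-2})$. The Sobolev inequality on the half plane gives $\|\chi y^2\|_{L^2}\leq C\|\nabla(\chi y^2)\|_{L^1}\leq C\epsilon_0^{1/2}G$. Hence
\[
\int_{s=0}\chi^2y^3\,d\theta\leq\int|\partial_s(\chi^2y^3)|\leq C\|\chi y^2\|_{L^2}G\leq C\epsilon_0^{1/2}(I+r^{-2}).
\]
For small $\epsilon_0$ we can absorb $I$, and (iii) follows.
\end{proof}

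\subsection{Proof of Theorem \ref{removal}}

Apply Proposition \ref{FMT} to the punctured half disc, and then Lemma \ref{potential}(i) at $0$. We find that $\rho_A$ is finite near $0$ and that $m\in L^4$ near $0$. After decreasing $r$, all slices are therefore stable and $\hat u$ has finite energy. By (G2), both $u$ and $v$ extend smoothly. The punctured half disc is simply connected. So after a gauge transformation $A^\flat$ is the restriction of the smooth connection $v^*\mathbb A$ on $D_-(r)\times\Sigma$. It remains to extend $\xi$.

Let $y(z)=\|\xi(z)\|_{L^2(\Sigma)}$. Then $y\in L^4$ by Lemma \ref{proper}. Integrating \eqref{sub0} over $\Sigma$ gives $\Delta y\geq-C$ away from $0$, and this persists for the extension of $y$ by zero. The mean value inequality on the disc of radius $|z|/2$ about $z$ gives $y(z)\leq C|z|^{-1/2}$.

The harmonic function ${\rm Re}\,(-z)^{-3/4}$ is at least $|z|^{-3/4}/3$ on $\bbH_-$. Take a barrier $h$ as in the proof of Proposition \ref{small}(ii). The maximum principle gives $y\leq h+\delta\,{\rm Re}\,(-z)^{-3/4}$ for every $\delta>0$. Thus $y\leq C|s|$ near $0$.

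Now apply the mean value inequality to the extension of $|\xi|$ by zero, on the four-dimensional ball of radius $|z|/2$ about $(z,x)$. It gives
\[
|\xi(z,x)|^2\leq C+C|z|^{-4}\cdot|z|^2\sup_{|z'|\leq2|z|}y(z')^2\leq C.
\]
Since $|\xi|$ is bounded, the same comparison applies to it and gives $|\xi|\leq K|s|$. By Lemma \ref{dirichlet}, $\xi$ extends smoothly, and hence so does $A$. The matching condition holds at $0$ by continuity. \qed

\section{Compactness}\label{sec:bubble}

\subsection{Convergence away from the singular set}

Pass to a subsequence such that the measures $|F_{A_i}|^2\dvol$ and $2u_i^*\omega$ converge. Let $\sigma_\partial$ be the finite set of $p\in\gamma$ for which the limiting masses of $\{p\}\times\Sigma\subset X$ and $\{p\}\subset S$ add up to at least $\epsilon_0$. Near any other point of $\gamma$, Proposition \ref{small} gives uniform $C^\infty$ bounds. On $S\setminus\gamma$ we apply (G2) and (G3). On ${\rm int}(X)$ we apply Uhlenbeck's theorems, by which the curvature concentrates at finitely many points in positive multiples of $8\pi^2$ and the limit extends across these points \cite[Section 4.4]{DK}. The local gauge transformations are patched as in \cite[Section 4.4.2]{DK}. Theorem \ref{removal} extends the limit across $\sigma_\partial$.

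This proves part (i) of Theorem \ref{main}, and parts (ii) and (iii) away from $\sigma_\partial$. For the rest of the section fix a point of $\sigma_\partial$ and take it as the origin. Choose $r_1$ such that there are no other singular points over $D_\pm(r_1)$. There is a measure $\nu$ on $\Sigma$ such that
\[
|F_{A_i}|^2\dvol\longrightarrow|F_{A_0}|^2\dvol+\delta_0\otimes\nu\qquad\text{on }D_-(r_1)\times\Sigma .
\]
Our task is to determine $\nu$. We will pass to further subsequences without comment.

\subsection{Concentration along $\Sigma$}

All radii $t$ in this subsection are small compared with the injectivity radius of $\Sigma$.

\begin{lemma}\label{CS}
Let $Q$ be the closure of $D_-(r)$, and let $B\subset\Sigma$ be a closed geodesic disc of radius $t\geq r$. Suppose a connection $A$ on $Q\times B$ is flat on $\{z\}\times B$ for every $z\in\partial Q$. Then
\[
\dist\Big(\int_{Q\times B}\tr(F_A\wedge F_A),\,8\pi^2\Z\Big)\leq Ct\int_{Q\times\partial B}|F_A|^2 .
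\]
\end{lemma}
\begin{proof}
Lift $A$ to an $\SU(2)$-connection and put $\ell^2=t\int_{Q\times\partial B}|F_A|^2$. Choose $x_0\in\partial B$ with $\|F_A\|_{L^2(Q\times\{x_0\})}\leq C\ell/t$. Trivialize over $Q\times\{x_0\}$ by parallel transport along the matching line and then in the $s$ direction. The connection form $c_0$ on $Q$ satisfies $\|c_0\|_{L^2}\leq Cr\ell/t\leq C\ell$.

Transport this trivialization around $\partial B$. We obtain a path $c_\tau$, $\tau\in[0,1]$, of 1-forms on $Q$ with $\int_0^1\|\partial_\tau c_\tau\|_{L^2}\,d\tau\leq C\ell$. The holonomy gives a map $g:Q\to\SU(2)$ with $c_0=g^{-1}c_1g+g^{-1}dg$. Thus $\|dg\|_{L^2}\leq C\ell$, and $g=1$ on $\partial Q$ by flatness.

Let $\Theta=\frac13\tr(g^{-1}dg)^3$, regarded as a 3-form on $\SU(2)$. On $\SU(2)\setminus\{y\}$ it has a primitive $\lambda_y$ with $|\lambda_y|\leq C\dist(\cdot,y)^{-2}$. This bound is integrable in $y$, and $g(Q)$ has measure zero. Averaging over $y$, we find $y\notin g(Q)$ with $\int_Q|g^*\lambda_y|\leq C\ell^2$. As $\SU(2)\setminus\{y\}$ is contractible, there is a map $h:Q\times[0,1]\to\SU(2)\setminus\{y\}$ which equals $g$ on $Q\times\{1\}$ and equals $1$ on the rest of the boundary.

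Changing the trivialization by $h$ produces a trivialization over $Q\times\partial B$. It extends over $\partial Q\times B$ by sections that are parallel along $B$. The integral in the statement is congruent modulo $8\pi^2$ to the integral of the Chern--Simons form over $\partial(Q\times B)$ in this trivialization. On $\partial Q\times B$ that form vanishes, since the connection has only the component along $\partial Q$. By the transformation law of the Chern--Simons form, the integral over $Q\times\partial B$ is a signed sum of
\[
\int_0^1\!\!\int_Q\tr(c_\tau\wedge\partial_\tau c_\tau)\,d\tau,\qquad\int_Q\tr(c_1\wedge dg\,g^{-1}),\qquad\int h^*\Theta=\pm\int_Qg^*\lambda_y .
\]
Each of these is at most $C\ell^2$ in absolute value.
\end{proof}

\begin{prop}\label{atoms}
For each $x\in\Sigma$ we have $\nu(\{x\})\in8\pi^2\Z$. Moreover, there is $\kappa>0$ such that $\nu(B_t(x)\setminus\{x\})=O(t^{2\kappa})$ as $t\to0$.
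\end{prop}
\begin{proof}
Fix $t$ and let $r\leq t$ be small. On each $\{z\}\times\overline B_{2t}(x)$, let $a_i$ be the connection form of the slice of $A_i$ in the radial gauge centered at $x$. It is given by a radial integral of $f_i$. So it is an adjoint-valued form on the product, and it vanishes over the matching line. Put $A_i'=A_i-\chi a_i$, where $\chi(z)$ vanishes on $D_-(r/2)$, equals $1$ near $|z|=r$, and has $|\nabla\chi|\leq C/r$. The slices of $A_i'$ over $\partial D_-(r)$ are flat.

Over $r/2\leq|z|\leq r$, the connections $A_i$ converge smoothly to $A_0$, and $f_0=O(|s|)$. For large $i$ we therefore have $|a_i|\leq Cr$, $|\nabla a_i|\leq C$ and $|F_{A_i'}|\leq C$ there, with $C$ independent of $r$. So the modification changes the integrals below by $O(r^2)$.

Choose $t'\in[t,2t]$ such that $t'\int_{D_-(r)\times\partial B_{t'}}|F_{A_i'}|^2$ is at most $2\int_{D_-(r)\times(B_{2t}\setminus B_t)}|F_{A_i'}|^2$. Apply Lemma \ref{CS} on $B_{t'}$, and let $i\to\infty$ and then $r\to0$. The result is
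\[
\dist(\nu(B_t),8\pi^2\Z)\leq C\nu(\overline B_{2t}\setminus B_t).
\]
The right side tends to zero with $t$, which proves the first claim. For small $t$ the left side is then $N(t)=\nu(B_t\setminus\{x\})$. Thus $N(t)\leq C(N(3t)-N(t))$, that is $N(t)\leq\frac C{C+1}N(3t)$. Iteration proves the second claim.
\end{proof}

Let $Z\subset\Sigma$ be the set of atoms of $\nu$. It is finite by Proposition \ref{atoms}. Away from $Z$, the curvature does not oscillate in the $\Sigma$ direction. Write $b_i$ for the component $b_s$ of $F_{A_i}$.

\begin{prop}\label{transverse}
There is $\epsilon_1>0$ such that if $\nu(\overline B_{3t}(x))<\epsilon_1$, then
\[
\limsup_{r\to0}\,\limsup_{i\to\infty}\int_{D_-(r)\times B_t(x)}\big(|\nabla f_i|^2+|\nabla_\Sigma b_i|^2\big)\leq Ct^{-2}\nu(\overline B_{3t}(x)).
\]
Here $\nabla$ is the full covariant derivative of $A_i$, and $\nabla_\Sigma$ is its part along $\Sigma$.
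\end{prop}
\begin{proof}
Take $r\leq t$ small and $i$ large, so that the energy on $D_-(3r)\times B_{3t}$ is less than $\epsilon_1$. We drop the index $i$. The ASD equation and \eqref{bianchi} give
\[
\nabla^*\nabla f=-2*[b\wedge b],\qquad|d_\beta b|^2+|d_\beta^*b|^2=|\nabla_sf|^2+|\nabla_\theta f|^2 .
\]
Let $\chi$ be a product of standard cutoffs in $z$ and in $\Sigma$, equal to $1$ on $D_-(r)\times B_t$ and supported in $D_-(2r)\times B_{2t}$. Put
\[
I=\|\nabla(\chi f)\|_{L^2}^2+\|\chi\nabla_\Sigma b\|_{L^2}^2,\qquad R=\int|\nabla\chi|^2|f|^2+(|\nabla_\Sigma\chi|^2+\chi^2)|b|^2 .
\]
Pair the first identity with $\chi^2f$ and integrate. There is no boundary term, since $f=0$ over the matching line. Next apply the Weitzenb\"ock formula to $\chi b$ on each slice, and use the second identity. Together these give
\[
I\leq CR+C\int\chi^2|f||b|^2 .
\]
Apply \eqref{uhl} on balls of radius $|s|/2$ and integrate over $B_{2t}$. This yields $\|b(z)\|_{L^2(B_{2t})}\leq C\epsilon_1^{1/2}/|s|$ for $z\in D_-(2r)$. So on each slice, the Sobolev inequality gives
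\[
\big\|\chi|b|^2\big\|_{L^2}\leq C\big\|\nabla_\Sigma(\chi|b|^2)\big\|_{L^1}\leq\frac{C\epsilon_1^{1/2}}{|s|}\big(\|\chi\nabla_\Sigma b\|_{L^2}+\|\,|\nabla_\Sigma\chi|\,b\|_{L^2}\big).
\]
Hardy's inequality gives $\|\chi f/s\|_{L^2}\leq2I^{1/2}$. It follows that $\int\chi^2|f||b|^2\leq C\epsilon_1^{1/2}(I+R)$, and so $I\leq CR$ if $\epsilon_1$ is small. Finally,
\[
R\leq Ct^{-2}\int_{D_-(2r)\times B_{2t}}|F_A|^2+Cr^{-2}\int_{(D_-(2r)\setminus D_-(r))\times\Sigma}|f|^2 .
\]
As $i\to\infty$ the last term tends to a quantity that is $O(r^2)$, because $f_0=O(|s|)$.
\end{proof}

\subsection{Scales and necks}

A {\it scale} is a sequence of maps $\lambda_i(w)=\bi\theta_i+\epsilon_iw$ with $\theta_i\in\R$, $\epsilon_i>0$ and $\theta_i,\epsilon_i\to0$. Two scales are equivalent if $\lambda_i^{-1}\lambda_i'$ stays in a compact set of affine transformations.

Let $(m_i,\mu_i,\rho_i)$ be the admissible triple of $A_i$. By Lemma \ref{potential}(iii), the measures $\rho_i$ are bounded near $0$ and the triples converge there to an admissible triple $(m,\mu,\rho)$. Lemma \ref{potential}(ii) gives
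\begin{equation}\label{atom-equal}
\nu(\Sigma)=\mu(\{0\})=\rho(\{0\}).
\end{equation}
Since $\rho_i$ is bounded, (G3) applies to $\hat u_i$ near $0$, and the unstable points form finitely many convergent sequences with constant multiplicities $n_z$. The energy identity of (G3) holds for $v_i$ and $u_i$ separately, because for each of them the bubbles carry at most the lost energy.

We now list some scales. Take the scale of each disc bubble of $\hat u_i$ at $0$. If $z_i\to0$ is the sequence of centers of a sphere bubble, or a sequence of unstable points, take the scale $\theta_i={\rm Im}\,z_i$, $\epsilon_i=|{\rm Re}\,z_i|$. Keep one scale $\lambda^k_i$ from each equivalence class. There are finitely many.

For each $k$ we may assume that the rescaled energy measures of $A_i$ and $u_i$ converge. Let $W_k$ be the finite subset of the matching line consisting of
\begin{itemize}
\item the points where these two limits have combined mass at least $\epsilon_0$, and
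\item the points to which $(\lambda_i^k)^{-1}\lambda_i^l$ collapses for some $l\neq k$.
\end{itemize}
Put $K_{k,\delta}=\{w\in\bbH_-:|w|\leq1/\delta,\ \dist(w,W_k)\geq\delta\}$. For fixed $\delta$ and large $i$, the sets $\lambda_i^k(K_{k,\delta})$ are disjoint.

\begin{prop}\label{neck}
$\displaystyle\lim_{\delta\to0}\limsup_{i\to\infty}\ \mu_i\Big(D_-(\delta)\setminus\bigcup_k\lambda_i^k(K_{k,\delta})\Big)=0$.
\end{prop}
\begin{proof}
By Lemma \ref{potential}(iii), the triples rescaled by $\lambda^k_i$ converge to an admissible triple $(m^k,\mu^k,\rho^k)$ on $\C$ with $\mu^k$ finite. By Lemma \ref{potential}(ii) and (iv), the measures $\mu^k$ and $\rho^k$ have the same atoms on the matching line and the same total mass. Let $M_k$ be this total mass minus the mass of those atoms.

The mass $\rho(\{0\})$ is the sum of the energies of the $\cM$-components of the bubbles of $\hat u_i$ at $0$, plus $4\pi^2n_z$ for each sequence of unstable points tending to $0$. Each of these summands appears in $\rho^k$ for the corresponding $k$. A disc appears in the absolutely continuous part. A sphere or an unstable point appears in an atom in the open half plane. Hence $\sum_kM_k\geq\rho(\{0\})=\mu(\{0\})$ by \eqref{atom-equal}. On the other hand,
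\[
\liminf_{\delta\to0}\liminf_{i\to\infty}\mu_i(\lambda_i^k(K_{k,\delta}))\geq\mu^k(\bbH_-\setminus W_k)\geq M_k,
\]
while $\lim_{\delta\to0}\limsup_i\mu_i(D_-(\delta))\leq\mu(\{0\})$. The claim follows by subtraction.
\end{proof}

\subsection{Construction of the mixed discs}

We first prove the regularity statement that will be applied to the limit at each scale. Let $\bbD$ be the open unit disc. An $L^q$ connection is called flat if it is obtained from a smooth flat connection by an $L^q_1$ gauge transformation; see \cite{We1} and \cite[Section 2]{DFL1}.

\begin{lemma}\label{regular}
Let $q>2$ and let $\beta$ be a holomorphic map from $\bbD$ to the $L^q$ connections on $F$. Suppose the function $x\mapsto\|d\beta(\cdot,x)\|_{L^2(\bbD)}$ is in $L^q(\Sigma)$. Suppose almost every boundary value $\beta(w)$ is flat and represents $v(w)$, where $v:\overline\bbD\to\cM$ is smooth and holomorphic. Then $\beta$ is smooth on $\overline\bbD\times\Sigma$ after a gauge transformation of class $L^q_1$ that is independent of $w$.
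\end{lemma}
\begin{proof}
Let $|w|=1-d$, and let $I_w\subset\partial\bbD$ be the arc of length $d$ centered at $w/|w|$. For almost every $x$, the scale invariant trace inequality and the mean value property give
\[
\frac1d\int_{I_w}|\beta(\cdot,x)-\beta(w,x)|^q\leq C\|d\beta(\cdot,x)\|^q_{L^2(\{|w'|>1-2d\})}.
\]
The integral of the right side over $\Sigma$ tends to zero with $d$, by dominated convergence. So $\beta(w)$ is uniformly $L^q$-close to a flat connection that represents a point of $v(I_w)$.

By Hodge decomposition, $(\alpha,\xi)\mapsto e^{\bi\xi}\cdot\alpha$ is a local diffeomorphism near $\xi=0$ from pairs of a flat $L^q$ connection and an $L^q_1$ section to $L^q$ connections. This holds uniformly, by gauge invariance and compactness of $\cM$. Near $\partial\bbD$ we can therefore write $\beta(w)=e^{\bi\xi(w)}\cdot\alpha(w)$, where
\begin{equation}\label{close}
\|\xi(w)\|_{C^0}\to0,\qquad\dist([\alpha(w)],v(w))\to0\qquad\text{uniformly as }|w|\to1 .
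\end{equation}

Next, $\beta$ defines a holomorphic bundle $\cE$ on $\bbD\times\Sigma$. Locally write $\bar\partial_{\beta(w)}=\bar\partial+a(w)$, and let $T$ be the Cauchy transform on a small disc in $\Sigma$. Since $q>2$, the equation $G=1-T(a(w)G)$ is solved by a Neumann series in $C^0$. The solution is an invertible $L^q_1$ frame that depends holomorphically on $w$. The transition functions between such frames are continuous and separately holomorphic, hence holomorphic. The metric of $E$ gives a continuous metric $h$ on $\cE$, which is flat along each $\bbD\times\{x\}$.

Near $\partial\bbD$ the slices of $\cE$ are stable, and they represent $[\alpha(w)]$. By Section \ref{sec:comp}, the map $w\mapsto[\alpha(w)]$ is holomorphic. By \eqref{close} and the reflection principle it equals $v$. Let $h^\flat$ be the Narasimhan--Seshadri metric on these slices. Its Chern connection induces $v^*\mathbb A$ on the adjoint bundle. So $\cE$ and $h^\flat$ extend smoothly to $\partial\bbD\times\Sigma$.

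For each $x$ there is a unique flat metric $h'$ on $\cE|_{\overline\bbD\times\{x\}}$ with boundary value $h^\flat$ \cite[Theorem 1]{Do92}. The linearized problem is the Dirichlet problem for $\nabla^*\nabla$. By the implicit function theorem, $h'$ is smooth on $\overline\bbD\times\Sigma$. The distance between $h$ and $h'$ is subharmonic in $w$ by \eqref{sub}, and it tends to zero at $\partial\bbD$ by \eqref{close}. Hence $h=h'$.

Finally, choose a smooth unitary identification of $\cE|_{\{0\}\times\Sigma}$ with $E$ that preserves determinants, and extend it by parallel transport along the discs. In this identification $\beta$ is smooth. The original identification is also parallel along the discs, so the two differ by an $L^q_1$ gauge transformation independent of $w$.
\end{proof}

\begin{prop}\label{limit}
For each scale $\lambda_i=\lambda_i^k$ there is a mixed disc $(\beta,u)$, possibly constant, with the following properties. The maps $u_i\circ\lambda_i$ converge to $u$ in $C^\infty_\loc$ off a finite set. Let $\tilde A_i=\lambda_i^*A_i$, with curvature components $\tilde b_{s,i}$ and $\tilde b_{\theta,i}$. After smooth gauge transformations, followed by one fixed $L^2_1$ gauge transformation of $\Sigma$, we have
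\[
\begin{array}{ll}
\tilde A_i\to\beta&\text{weakly in }L^2_\loc(\bbH_-\times\Sigma),\\[2pt]
(\tilde b_{s,i},\tilde b_{\theta,i})\to(\partial_s\beta,\partial_\theta\beta)&\text{strongly in }L^2_\loc\big((\bbH_-\setminus W_k)\times(\Sigma\setminus Z)\big).
\end{array}
\]
Here $\beta$ is regarded as a connection with vanishing $ds$ and $d\theta$ components.
\end{prop}

\begin{proof}
By (G2) and (G3), the maps $\hat u_i\circ\lambda_i$ converge off a finite set to a holomorphic disc with boundary on $\breve\cL$. Unfolding it gives maps $v$ on $\overline\bbH_-$ and $u$ on $\overline\bbH_+$. We construct $\beta$ in four steps. Note that $\tilde b_i=(\tilde b_{s,i},\tilde b_{\theta,i})$ is bounded in $L^2$, while the $ds\wedge d\theta$ component $\tilde f'_i$ of the curvature has $L^2$ norm $O(\epsilon_i)$.

\medskip\noindent{\bf Step 1:} {\it The weak limit.}
By Fubini's theorem, choose $s_i'\in[-2,-1]$ and $\theta_i'\in[0,1]$ such that $\tilde b_i$ is bounded in $L^2$ over the line $s=s_i'$ and over the segment $[-2,0]\times\{\theta_i'\}$. Use the gauge in which $\phi_i=0$ everywhere and $\psi_i=0$ on $s=s_i'$. The remaining freedom lets us put the flat connections $\beta_i(0,\theta_i')$ in a $C^\infty$-compact set. In this gauge
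\[
\partial_s\psi_i=\tilde f_i',\qquad\partial_s\beta_i=\tilde b_{s,i},\qquad\partial_\theta\beta_i=\tilde b_{\theta,i}+d_{\beta_i}\psi_i .
\]
So $\psi_i\to0$ in $L^2_\loc$. Integrating along the chosen lines and then in $s$ shows that $\beta_i$ is bounded in $L^2_\loc$, and that its restriction to the matching line is too. It follows that $d_{\beta_i}\psi_i\to0$ as distributions. Thus $\beta_i$ converges weakly to some $\beta$, and $\tilde b_i$ converges weakly to $(\partial_s\beta,\partial_\theta\beta)$. In particular $\partial_\theta\beta=*\partial_s\beta$.

\medskip\noindent{\bf Step 2:} {\it Strong convergence.}
Let $K\subset\bbH_-\setminus W_k$ be compact, and let $B=B_t(x)$ with $\nu(\overline B_{3t}(x))<\epsilon_1$. We claim that the covariant derivative of $\tilde b_i$ is bounded in $L^2(K\times B)$. For the derivatives along $\Sigma$, this is Proposition \ref{transverse}. The squared $L^2$ norm of the other derivatives is $\epsilon_i^2$ times the corresponding norm before rescaling. Near the matching line it is bounded by Proposition \ref{small}(iii), applied with $r$ a fixed multiple of $\epsilon_i$. On the rest of $K$, apply \eqref{uhl} with $d$ comparable to $\epsilon_i$ and integrate over $B$. This gives $\int_B|\nabla F_{A_i}|^2\leq C\epsilon_i^{-4}$ on a set of slices of area $O(\epsilon_i^2)$, and the claim follows.

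The connection forms are bounded in $L^2$, so $\tilde b_i$ is bounded in $L^1_1(K\times B)$ and is precompact in $L^1$. By Kato's inequality and Sobolev embedding, it is also bounded in $L^4$. Therefore it converges strongly in $L^2(K\times B)$.

\medskip\noindent{\bf Step 3:} {\it Boundary values.}
We have
\[
\beta_i(0,\theta)=\beta_i(s_i',\theta)+\int_{s_i'}^0\tilde b_{s,i}(s,\theta)\,ds.
\]
The first term is bounded in $L^2_{1,\loc}(\R,L^2(\Sigma))$, so we may assume that it converges weakly in $L^2(\Sigma)$ for every $\theta$. By Step 2, we may assume that the second converges in $L^2_\loc(\Sigma\setminus Z)$ for almost every $\theta$. By Fatou's lemma, for almost every $\theta$ some subsequence of $\beta_i(0,\theta)$ is bounded in $L^2(\Sigma)$. This subsequence converges weakly to the boundary value $\beta(0,\theta)$.

Write $\beta_i(0,\theta)=g_i^*\alpha_i$, where the flat connections $\alpha_i$ converge smoothly to a representative $\alpha$ of $v(0,\theta)$. The $g_i$ are bounded in $L^2_1$. A subsequence converges weakly and almost everywhere to an $L^2_1$ gauge transformation $g_\theta$, and $\beta(0,\theta)=g_\theta^*\alpha$.

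\medskip\noindent{\bf Step 4:} {\it Regularity.}
Put $y(x)=\|d\beta(\cdot,x)\|_{L^2(\bbH_-)}$. The gradient of $x\mapsto\|b_i(\cdot,x)\|_{L^2(D_-(r))}$ is bounded by $\|\nabla_\Sigma b_i(\cdot,x)\|_{L^2(D_-(r))}$. Proposition \ref{transverse}, Sobolev embedding on $B_t$ and weak lower semicontinuity therefore give
\[
\|y\|^2_{L^4(B_t)}\leq Ct^{-1}\nu(\overline B_{3t})\qquad\text{whenever }\nu(\overline B_{3t})<\epsilon_1 .
\]
So $y\in L^4_\loc(\Sigma\setminus Z)$. Now let $x\in Z$, and cover the annulus $B_{2t}(x)\setminus B_t(x)$ by a bounded number of discs of radius $t/10$. By Proposition \ref{atoms}, the integral of $y^4$ over the annulus is $O(t^{4\kappa-2})$. By H\"older's inequality, the integral of $y^q$ is $O(t^{2-q+q\kappa})$ for $q\leq4$. Summing over dyadic annuli, we find that $y\in L^q(\Sigma)$ for some $q>2$.

Identify $\overline\bbH_-$ conformally with $\overline\bbD$. This does not change $y$. By the trace inequality, $\beta(w)-\beta(0)$ lies in $L^q(\Sigma)$ for all $w\in\bbD$ and for almost all $w\in\partial\bbD$. Choose such a boundary point at which Step 3 applies, and apply the inverse of the corresponding $g_\theta$ to all of $\beta$. That boundary value becomes smooth, so $\beta$ becomes a holomorphic map to the $L^q$ connections. The gauge transformations of Step 3 then relate $L^q$ connections, so they are of class $L^q_1$. Lemma \ref{regular} shows that $\beta$ is smooth after one more gauge transformation of $\Sigma$. The matching condition holds on the whole circle by continuity.
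\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $(\beta_k,u_k)$ be the mixed disc at the scale $\lambda^k_i$, and let $\chi$ be a continuous function with compact support in $\Sigma\setminus Z$. By Proposition \ref{transverse}, the functions $f_i$ are bounded in $L^4(D_-(r)\times{\rm supp}\,\chi)$ for small $r$. The area of $\lambda_i^k(K_{k,\delta})$ tends to zero. So the components $f_i$ and $f_i'$ contribute nothing to the energy over this set in the limit. Propositions \ref{neck} and \ref{limit} now give
\[
\int\chi\,d\nu=\lim_{\delta\to0}\lim_{i\to\infty}\sum_k\int_{\lambda^k_i(K_{k,\delta})\times\Sigma}\chi|F_{A_i}|^2=\sum_k\int\chi\,d\nu_{\beta_k}.
\]
The measures $\nu_{\beta_k}$ have no atoms. By Proposition \ref{atoms},
\[
\nu=\sum_k\nu_{\beta_k}+8\pi^2\sum_{x\in Z}n_x\delta_x
\]
with positive integers $n_x$. After discarding the constant mixed discs, this proves (ii) and (iv).

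The energy lost by $u_i$ at $0$ is the energy of the $M$-components of the bubbles of $\hat u_i$. The components of the disc bubbles are among the $u_k$. Any other $u_k$ is constant, since it would otherwise carry additional energy. This proves (iii). \qed

\section{The optimal constant}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Regard $\beta$ as an integrable connection on $\overline\bbH_-\times\Sigma$. Then $f'=0$ and $\int e_\beta=\nu_\beta(\Sigma)$. So the claim is \eqref{total}, with $\hat u$ formed from $v$ and $u$, and $n=\sum n_z$.

(ii) Give $\overline\bbH_\pm$ conformal metrics that are cylindrical near the boundary, and fix a boundary point $p$. Choose M\"obius transformations $\varphi_i$ that preserve both discs and converge to a constant away from $p$. Put $u_i=u\circ\varphi_i$.

Donaldson's theorem \cite[Theorem 1]{Do92} says that a holomorphic bundle over a compact connected K\"ahler manifold with non-empty boundary has a unique metric with $\Lambda F=0$ and prescribed boundary value. Apply it to the bundle defined by $\varphi_i^*\beta$ on $\overline\bbH_-\times\Sigma$. Rescaling the resulting metric by a function restores the determinant and does not change the trace-free curvature. We obtain an ASD connection $A_i=e^{\bi\xi_i}\cdot\varphi_i^*\beta$ with $\xi_i=0$ on the boundary. The boundary slices are unchanged, so $(A_i,u_i)$ is a solution of the mixed equation.

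In \eqref{trans}, the function $\langle\xi_i,f^\tau\rangle$ vanishes to second order on the boundary. Hence $\int|F_{A_i}|^2=\nu_\beta(\Sigma)$. By \eqref{total}, this is also the mass of $\rho_{A_i}$. The map to $\cM$ and the unstable points of $A_i$ are the pull-backs by $\varphi_i$ of those of $\beta$. So $\rho_{A_i}$ concentrates at $p$, as does the energy of $u_i$. By \eqref{atom-equal}, all of the energy is lost at $p$.

(iii) For a piecewise smooth map $S^2\to\cM$, twice the symplectic area is $-2\pi^2p_1$ of the pull-back of the universal bundle to $S^2\times\Sigma$. As in the proof of Proposition \ref{FMT}, this lies in $4\pi^2\Z$. A disc with boundary on the diagonal unfolds to such a map. So the first claim follows from (i) and Theorem \ref{main}.

For the second claim we may assume that $\Sigma$ is connected, by taking constant data on the other components. Since the genus is positive, there is a non-split extension of a line bundle of degree one by a line bundle $N$ of degree zero. It is stable, and after twisting it has the prescribed determinant. Let $\alpha$ be the corresponding flat connection. In the splitting $E=N\oplus N^\perp$, define $\beta(w)$ for $|w|\leq1$ by
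\[
\bar\partial_\alpha=\begin{pmatrix}\bar\partial_N&e\\0&\bar\partial_{N^\perp}\end{pmatrix},\qquad\bar\partial_{\beta(w)}=\begin{pmatrix}\bar\partial_N&we\\0&\bar\partial_{N^\perp}\end{pmatrix}.
\]
This depends holomorphically on $w$. For $|w|=1$, the connection $\beta(w)$ is gauge equivalent to $\alpha$ by ${\rm diag}(w^{1/2},w^{-1/2})$. So $\beta$ and the constant map $[\alpha]$ form a mixed disc.

Let $a$ be the off-diagonal part of $\alpha$. Then $\nu_\beta=2\pi|a|^2\dvol_\Sigma$. The Chern--Weil formula for $N$ gives $\|a\|^2_{L^2}=2\pi(\deg N^\perp-\deg N)=2\pi$. Thus the energy is $4\pi^2$. By (ii), there is a sequence that loses exactly $4\pi^2$ at one point of $\gamma$, and in which the maps $u_i$ are constant. Since $4\pi^2<8\pi^2$, the set $Y$ in Theorem \ref{main} is empty. So the lost energy has a smooth density on $\Sigma$.
\end{proof}

\appendix
\section{Two lemmas on the Laplacian}\label{app}

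\begin{lemma}\label{potential}
Let $(m,\mu,\rho)$ be an admissible triple.
\begin{itemize}
\item[(i)] Suppose it is defined on a disc punctured at $z_0$, and $\mu$ is finite. Then near $z_0$ the measure $\rho$ is finite and $m\in L^q$ for all $q<\infty$. For some $c\geq0$, the triple $(m,\mu,\rho+c\delta_{z_0})$ is admissible on the whole disc.
\item[(ii)] At every point $p$ of the matching line in the domain, $\mu(\{p\})=\rho(\{p\})$.
\item[(iii)] If it is defined on $D(r)$, then $\rho(D(r/2))+r^{-2}\int_{D(r/2)}m\leq C\mu(D(r))$. A sequence of such triples with $\mu_i(D(r))$ bounded has a subsequence that converges on $D(r/2)$ to an admissible triple.
\item[(iv)] If it is defined on $\C$ and $\mu$ is finite, then $\mu(\C)=\rho(\C)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Gamma=\frac1{2\pi}\log|z|$.

(i) The function $m-\Gamma*\mu$ is superharmonic and bounded below on the punctured disc. So it extends to a superharmonic function on the disc. The claims follow from its Riesz decomposition.

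(ii) Take $p=0$. Near $0$ we can write $m$ as $\Gamma*(\mu-\rho)$ plus a harmonic function, with the measures restricted to a small disc. The average of $\Gamma(\cdot-w)$ over $D_+(r)$ is $\frac1{2\pi}\log(r+|w|)+O(1)$. By dominated convergence, the average of $m$ over $D_+(r)$, divided by $\log r$, tends to $\frac1{2\pi}(\mu-\rho)(\{0\})$. But this average is zero.

(iii) By scaling take $r=1$. On $\bbH_-$ define
\[
\chi=\max\Big\{0,\ \log\frac{3/4}{|z-1/8|}\Big\}^3,
\]
and extend it to a $C^2$ function with compact support in $D(1)$. On $\bbH_-$ we have $\chi\geq0$ and $\Delta\chi\geq0$, and both have a positive lower bound on $D_-(1/2)$. The estimate follows from
\[
\int\chi\,d\rho+\int m\,\Delta\chi=\int\chi\,d\mu .
\]
For a sequence, $m_i$ and $\Delta m_i$ are then bounded as measures on $D(1/2)$. So $m_i$ is precompact in $L^1_\loc$ there.

(iv) The inversion $z\mapsto1/z$ preserves $\bbH_\pm$. By (i), the equation extends across $\infty$ with a possible atom $c$, and by (ii) we have $c=0$. Thus $\Delta m=\mu-\rho$ on the Riemann sphere, and we integrate.
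\end{proof}

\begin{lemma}\label{dirichlet}
Let $A^\flat$ be a smooth integrable connection on $D_-(r)\times\Sigma$. Suppose $\xi$ is smooth on $\{s<0\}$, the connection $e^{\bi\xi}\cdot A^\flat$ is ASD there, and $|\xi|\leq K|s|$. Then $\xi$ is smooth on $D_-(r')\times\Sigma$ for some $r'>0$. The radius $r'$ and the $C^k$ norms of $\xi$ are controlled by $r$, $K$ and the $C^\infty$ bounds of $A^\flat$.
\end{lemma}
\begin{proof}
In local trivializations the equation $\Lambda F=0$ has the form $\Delta\xi=P(\xi,\nabla\xi)$, where $P$ is smooth and $|P|\leq C(1+|\nabla\xi|^2)$ for $|\xi|\leq1$. We first bound the gradient.

Let $y$ be a point at small distance $d$ from the boundary. Choose $y_0$ to maximize $(d/2-|y_0-y|)\,|\nabla\xi(y_0)|$ on the ball of radius $d/2$ about $y$. Put $N=|\nabla\xi(y_0)|$ and $t_0=(d/2-|y_0-y|)/2$; we may assume $N>0$. Then $|\nabla\xi|\leq2N$ on the ball of radius $t_0$ about $y_0$. The interior gradient estimate for the Laplacian gives
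\[
N\leq C\big(Kd/t+t(1+N^2)\big)\qquad\text{for all }t\leq t_0 .
\]
Take $t=\min\{t_0,1/(2CN)\}$, so that the term $CtN^2$ can be absorbed. If $t=t_0$, then $t_0N\leq C'd$. Otherwise $N\leq C'(KdN+d)$, so $N\leq2C'd$ when $d$ is small. In both cases $|\nabla\xi(y)|\leq4t_0N/d$ is bounded.

Thus near $\{0\}\times\Sigma$ the section $\xi$ is Lipschitz, vanishes on the boundary and has bounded Laplacian. The $L^q$ and Schauder estimates for the Dirichlet problem complete the proof.
\end{proof}

\end{document}
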